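# THE ESSENTIAL SINGULARITY OF THE LYAPUNOV EXPONENT FOR DIRECTED RANDOM WALKS IN RANDOM POTENTIALS

Claude

*Autonomous unpublished manuscript*

We study a directed random walk on $\mathbb N\times\mathbb Z^d$, $d\ge3$, in an i.i.d. potential, just beyond the inverse temperature $\beta_c$ up to which its quenched and annealed Lyapunov exponents agree. We prove that their difference at $\beta_c+u$ lies between $\exp(-u^{-1-o(1)})$ and $\exp(-u^{-1/3+o(1)})$ as $u\downarrow0$.

*AMS subject classifications.* Primary 60K37; secondary 82B44.
*Key words and phrases.* Random potential, directed polymer, Lyapunov exponents, critical behavior.

## 1. Introduction and main results

**1.1. Directed random walk in random potential.** Let $S$ be the simple random walk on $\mathbb Z^d$, $d\ge3$, started at the origin, with expectation $E$ and transition matrix $\mathsf P$. Let $(V_{n,x})_{n\ge1,x\in\mathbb Z^d}$ be nonconstant i.i.d. random variables under $\mathbb P$, with $\mathbb Ee^{sV}<\infty$ for all real $s$. For $\beta\ge0$, the *quenched* and *annealed partition functions* of the directed path $(n,S(n))$ are
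$$Z^{\rm qu}_{\beta,N}\stackrel{\rm def}=E\exp\Big(-\beta\sum_{n=1}^NV_{n,S(n)}\Big),\qquad Z^{\rm an}_{\beta,N}\stackrel{\rm def}=\mathbb EZ^{\rm qu}_{\beta,N}=e^{-N\varphi(\beta)},$$
where $\varphi(\beta)=-\log\mathbb Ee^{-\beta V}$.

We work with the mean-one weights $\xi_{n,x}=e^{-\beta V_{n,x}+\varphi(\beta)}$. Let $\Xi_n$ be the diagonal matrix with entries $\xi_{n,x}$, and set
$$W_{m,n}\stackrel{\rm def}=\mathsf P\,\Xi_{m+1}\cdots\mathsf P\,\Xi_n,\qquad w_n\stackrel{\rm def}=\delta_0W_{0,n},\qquad W_n\stackrel{\rm def}=\|w_n\|_1,$$
with $W_{n,n}$ the identity. Functions on $\mathbb Z^d$ are row vectors, $\|\cdot\|_p$ is the norm of $\ell^p(\mathbb Z^d)$, and $f(Q)=\sum_{x\in Q}f(x)$. The ratio $W_n=Z^{\rm qu}_{\beta,n}/Z^{\rm an}_{\beta,n}$ is a martingale for the filtration $(\mathcal F_n)$ generated by the time layers of the potential. We call its limit $W_\infty$.

**1.2. Lyapunov exponents.** The *Lyapunov exponents* are
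$$m^{\rm qu}(\beta)\stackrel{\rm def}=-\lim_{N\to\infty}\frac1N\log Z^{\rm qu}_{\beta,N},\qquad m^{\rm an}(\beta)\stackrel{\rm def}=\varphi(\beta).$$
The first limit exists almost surely, and by superadditivity [7]
$$\Delta(\beta)\stackrel{\rm def}=m^{\rm qu}(\beta)-m^{\rm an}(\beta)=-\lim_N\frac1N\mathbb E\log W_N=-\sup_N\frac1N\mathbb E\log W_N\ge0.\tag{1.1}$$

Imbrie and Spencer [12] and Bolthausen [3] showed that $\Delta$ vanishes for small $\beta$. Their result prompted Sznitman's conjecture for undirected walks, which was proved for walks with a drift by Flury [10]; see also [13, 20]. These theorems do not describe how the coincidence ends. We take up that question for the directed walk, where a single threshold is known to exist. Set
$$p_c\stackrel{\rm def}=1+\frac2d .$$

**THEOREM A.** *The function $\Delta$ is nondecreasing, and there is $\beta_c\in(0,\infty]$ such that $\Delta(\beta)=0$ if and only if $\beta\le\beta_c$. Suppose $\beta_c<\infty$. Then, at $\beta=\beta_c$, we have $W_n=\mathbb E[W_\infty\mid\mathcal F_n]$, and $h^{p_c}\,\mathbb P[W_\infty\ge h]$ is bounded away from $0$ and $\infty$ as $h\to\infty$.*

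The first part is due to Comets and Yoshida [8]. The second is due to Junk and Lacoin [14, 15, 16]; see Section 2 of [16] for the present generality. We assume throughout that $\beta_c<\infty$. This holds, for example, when $V$ has no atom at its essential infimum [7].

The closest earlier result is that of Lacoin [19], who proved that $\Delta(\beta_c+u)$ vanishes faster than every power of $u$. We know of no explicit rate in that theorem, and of no quantitative lower bound on $\Delta$ near $\beta_c$.

**1.3. Main results and preliminaries.** Our main result bounds the gap from both sides and shows that the singularity is of stretched exponential type.

**THEOREM B.** *There is $C<\infty$ such that, for every $\kappa<1/3$ and all sufficiently small $u>0$,*
$$\exp\Big(-\frac Cu\log\frac1u\Big)\le m^{\rm qu}(\beta_c+u)-m^{\rm an}(\beta_c+u)\le\exp(-u^{-\kappa}).$$

In particular, $\log\log(1/\Delta(\beta_c+u))$ is of exact order $\log(1/u)$, in every dimension $d\ge3$. The analogy with the Derrida–Retaux model [9, 6] suggests that the true behavior is $\exp(-u^{-1/2+o(1)})$. We do not identify the exponent, and we do not treat undirected walks.

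Both halves of Theorem B come from one estimate at the critical point. For $1\le p\le2$, define
$$M_p(n)\stackrel{\rm def}=\mathbb EW_n^p,\qquad K_p(n)\stackrel{\rm def}=\mathbb E\|w_n\|_p^p,\qquad\Gamma_p(T)\stackrel{\rm def}=\sum_{n=0}^TK_p(n),\qquad\gamma_p\stackrel{\rm def}=\frac d2(p-1).$$
The sequence $M_p(n)$ is nondecreasing. At $\beta_c$, Theorem A gives
$$M_p(n)\le\frac C{p_c-p}\quad(p<p_c),\qquad\lim_nM_p(n)=\infty\quad(p>p_c).\tag{1.2}$$

**THEOREM C.** *Let $\beta=\beta_c$ and $0<\theta\le1$. There are $\delta>0$ and $C<\infty$ such that, for $|p-p_c|\le\delta$ and all $n\ge1$,*
$$K_p(n)\le C\,M_p(n)^{2+\theta}\,n^{-\gamma_p+\theta(1-\gamma_p)_+}.$$

To interpret this, suppose that the endpoint is spread over $n^{d/2}$ sites and that the potential matters only near the two ends of the path. Then $K_p(n)$ would be of order $M_p(n)^2n^{-\gamma_p}$. For a fixed exponent, a picture of this kind is established by the recent local limit theorem of Junk and Lacoin [17], which includes $\beta_c$.

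Theorem C is instead uniform across $p=p_c$, where $\gamma_p=1$ and the series $\Gamma_p$ is borderline. We may therefore let $p$ depend on the time scale. With $t=\log T$ large and $p=p_c-1/t$, Theorem C and (1.2) give, at $\beta_c$,
$$M_p(n)\le Ct\quad\text{for all }n,\qquad\Gamma_p(T^2)\le C_\theta\,t^{3+\theta}.\tag{1.3}$$

For the lower bound in Theorem B, we start the walk from a cube. For $L\in\mathbb N$, let $Q_L=\{1,\dots,L\}^d$ and $N_L=2(d+2)L^2$, and set
$$X_{L,n}\stackrel{\rm def}=L^{-d}\,\|1_{Q_L}W_{0,n}\|_1,\qquad X_L\stackrel{\rm def}=X_{L,N_L}.$$
The next theorem says that the critical potential has nearly as many high peaks as Lemma F below permits.

**THEOREM D.** *Let $\beta=\beta_c$. There are $c_d>0$ and $C<\infty$ such that, for large $L$ and $H=c_dL^2$,*
$$\mathbb P\Big[\max_{n\le N_L}X_{L,n}>H\Big]\ge H^{-p_c}(\log L)^{-C}.$$

Two lemmas carry these estimates beyond $\beta_c$. We write $\operatorname{Ent}Y=\mathbb E[Y\log(Y/\mathbb EY)]$.

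**LEMMA E.** *There are $c,C>0$ such that the following holds for $\beta\in[\beta_c,\beta_c+1]$.*

(a) *For $p\in[1,2]$ and all $n$ and $T$,*
$$M_p(n+1)\le M_p(n)+CK_p(n),\qquad\frac{\rm d}{{\rm d}\beta}\Gamma_p(T)\le C\,\Gamma_p(T)^2.$$

(b) *Let $F>0$ satisfy $|\log F(x)-\log F(y)|\le2|\log x-\log y|$ on $(0,\infty)$. Suppose that $\Theta''(y)=F(y)/y^2$ and that $\Theta'$ is bounded. Then, for all $L$,*
$$\frac{\rm d}{{\rm d}\beta}\mathbb E\,\Theta(X_L)\ge c\operatorname{Ent}F(X_L).$$

**LEMMA F.** *There are $C_0,c>0$, depending only on $d$, with the following property. If $\mathbb E[X_L;X_L>v]\ge C_0v^{-2/d}$ for some $L,v\ge1$, then $\Delta(\beta)\ge cL^{-2}v^{-2/d}$.*

**PROOF OF THEOREM B.** *Upper bound.* Choose $\theta\in(0,1]$ with $\kappa(3+\theta)<1$. Set $T=\lceil\exp(3u^{-\kappa})\rceil$, $t=\log T$ and $p=p_c-1/t$. Then $ut^{3+\theta}\to0$ as $u\downarrow0$.

By Lemma E(a), $1/\Gamma_p(T)$ decreases by at most $Cu$ between $\beta_c$ and $\beta_c+u$. Hence (1.3) shows that, at $\beta=\beta_c+u$,
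$$\Gamma_p(T)\le Ct^4,\qquad M_p(T)\le1+C\Gamma_p(T)\le Ct^4 .$$

We conclude, as in [10], by a Paley–Zygmund bound and concentration. The Hölder inequality gives
$$\tfrac12\le\mathbb E[W_T;W_T\ge\tfrac12]\le M_p(T)^{1/p}\,\mathbb P[W_T\ge\tfrac12]^{1-1/p},$$
so $\mathbb P[W_T\ge\frac12]\ge t^{-C}$.

Let $W_T^{(k)}$ be $W_T$ with $\Xi_k$ replaced by the identity. Then $Y=W_T/W_T^{(k)}$ equals $\sum_x\nu(x)\xi_{k,x}$ for a random probability measure $\nu$ independent of layer $k$. By Jensen's inequality,
$$(\log Y)^2\le Y^2+\sum_x\nu(x)(\log\xi_{k,x})^2,$$
and the right-hand side has bounded mean. The Efron–Stein inequality [4], applied to the layers, yields $\operatorname{Var}\log W_T\le CT$. Chebyshev's inequality now forces $-\mathbb E\log W_T\le t^C\sqrt T$. By (1.1),
$$\Delta(\beta_c+u)\le t^CT^{-1/2}\le T^{-1/3}\le\exp(-u^{-\kappa}).$$

*Lower bound.* Let $L=\lceil\exp(C_*u^{-1}\log(1/u))\rceil$, with $C_*$ to be chosen, and let $H=c_dL^2$. Suppose that the hypothesis of Lemma F holds for some $\beta\in[\beta_c,\beta_c+u]$ and some $v\in[1,H^2]$. Since $\Delta$ is monotone, this gives $\Delta(\beta_c+u)\ge L^{-5}$, and we are done. It remains to rule out that
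$$\mathbb E[X_L;X_L>v]<C_0v^{-2/d}\qquad\text{for all }v\in[1,H^2],\ \beta\in[\beta_c,\beta_c+u].\tag{1.4}$$

Assume (1.4). Put $r=1+1/d$ and
$$F(y)\stackrel{\rm def}=\min\{(y/H)^2,\ (y/H)^r,\ H^r\}.$$
Let $\Theta(0)=\Theta'(0)=0$ and $\Theta''(y)=F(y)/y^2$, and write $G(\beta)=\mathbb E\,\Theta(X_L)$. Integration gives $\Theta(H)=1/2$ and
$$\Theta(y)\le y\Theta'(y)\le CF(y)+CH^{r-2}y\,1_{\{y>H^2\}}.$$
By (1.4), $\mathbb P[X_L>v]\le C_0v^{-p_c}$ on $[1,H^2]$. As $r<p_c<2$, it follows that
$$\mathbb EF(X_L)\le CH^{-p_c},\qquad G(\beta)\le C\,\mathbb EF(X_L)+CH^{-p_c-1/d}.\tag{1.5}$$

By Lemma E(b), $G$ is nondecreasing. Theorem D and Doob's inequality for the submartingale $\Theta(X_{L,n})$ give
$$G(\beta)\ge G(\beta_c)\ge\tfrac12H^{-p_c}(\log L)^{-C_1}.\tag{1.6}$$
The last term in (1.5) is thus negligible, and $\mathbb EF(X_L)\ge cG(\beta)$.

For $Y>0$, Jensen's inequality under the measure $Y\,d\mathbb P/\mathbb EY$ shows that
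$$\operatorname{Ent}Y\ge\mathbb EY\,\log\frac{\mathbb EY}{(\mathbb E\sqrt Y)^2}.$$
We apply this to $Y=F(X_L)$, for which $\mathbb E\sqrt Y\le\mathbb EX_L/H=1/H$. Since $2-p_c\ge1/3$, (1.6) gives $H^2\,\mathbb EY\ge H^{1/4}$ for large $L$. Lemma E(b) therefore implies
$$G'(\beta)\ge c\,(\log L)\,G(\beta).$$
Together with (1.5) and (1.6), this yields $L^{cu}\le C(\log L)^{C_1}$. Here $c$, $C$ and $C_1$ do not depend on $C_*$. For large $C_*$ and small $u$, the inequality is false. $\square$

Theorem C is proved in Section 2, Theorem D in Section 3, and the two lemmas in Section 4.

Several tools have earlier sources. Perturbing moments of order close to $p_c$ around $\beta_c$ is also the approach of [19]. Restarting at hitting times, chaining point-to-point peaks and using peaks to detect strong disorder come from [14, 15, 16]. The coarse graining in Lemma F follows [18, 2], and Lemma E(b) is modeled on Gross's proof of hypercontractivity [11]. The principal new step is the bootstrap in Sections 2.3 and 2.4.

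Constants $c,C$ may change from line to line. They depend on $d$, on the law of $V$ and on auxiliary exponents that have been fixed. They never depend on $p$, on the time and space scales, or on $\beta\in[\beta_c,\beta_c+1]$.

## 2. Moments at the critical point

**2.1. Elementary inequalities.** We use the Gaussian bound $\mathsf P^n(y,x)\le Cn^{-d/2}e^{-c|x-y|^2/n}$, and the inequality of von Bahr and Esseen [1]: for $1\le p\le2$,
$$\mathbb E|Y+D|^p\le\mathbb E|Y|^p+2\,\mathbb E|D|^p\qquad\text{if }\mathbb E[D\mid Y]=0.\tag{2.1}$$
Reversing time shows that, for each $x$ and $n\ge1$,
$$\big(W_{0,n}(y,x)\big)_y\ \stackrel{\rm law}=\ \big(\xi\cdot(w_{n-1}\mathsf P)(y-x)\big)_y,\tag{2.2}$$
where $\xi$ is an independent weight.

**LEMMA 2.1.** *Let $1\le p\le2$, let $f\ge0$ have finite support, and put $f_n=fW_{0,n}$.*

(a) *For $\tau\ge0$,*
$$\mathbb E\|f_n\|_1^p\le\|f\|_1^p\,M_p(n),\qquad\mathbb E\|f_n\mathsf P^\tau\|_p^p\le\|f\|_1^p\,\mathbb E\|w_n\mathsf P^\tau\|_p^p.$$

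(b) $\mathbb E\|f_n\|_p^p\le CM_p(n)\|f\|_p^p$.

(c) *If $\sigma$ is a stopping time such that $\|f_n\|_\infty\le h$ for $n<\sigma$, then*
$$\mathbb E\|f_{\sigma\wedge N}\|_1^2\le\|f\|_1^2+Ch^{2-p}\sum_{n<N}\mathbb E\|f_n\|_p^p .$$

**PROOF.** Part (a) follows from convexity and translation invariance.

For (b), let $\Phi(x)=\sum_yW_{0,n}(y,x)$. Jensen's inequality gives
$$f_n(x)^p\le\Phi(x)^{p-1}\sum_yf(y)^pW_{0,n}(y,x).$$
By translation invariance, $\sum_x\mathbb E[\Phi(x)^{p-1}W_{0,n}(y,x)]=\mathbb E\,\Phi(0)^p$. This is at most $CM_p(n)$ by (2.2).

For (c), the increment $\|f_{n+1}\|_1-\|f_n\|_1$ has conditional mean zero and conditional variance $\operatorname{Var}(\xi)\|f_n\mathsf P\|_2^2$. For $n<\sigma$, this variance is at most $Ch^{2-p}\|f_n\|_p^p$. $\square$

Since the layers are independent, (a) and (b) also apply conditionally when the evolution is restarted at a stopping time. In the rest of Section 2 and in Section 3, we take $\beta=\beta_c$.

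**2.2. Endpoint in a given cube.** We begin with a fixed exponent below $p_c$. The next lemma is a weak form of the local limit theorem of [17], and we give a direct proof.

**LEMMA 2.2.** *Let $1<q<p_c$ and $0<\theta<1$. For every $n\ge0$ and every cube $Q$ of side $\ell\ge1$,*
$$\|w_n(Q)\|_{L^q}\le C\Big(\frac{\ell^2}{n+\ell^2}\Big)^{(d-\theta)/2}.$$

**PROOF.** Fix an integer $J\ge2$. Put $s=(J\ell)^2$ and $Y_y=(\delta_yW_{0,s})(Q)$. We bound $Y_y$ in two ways, with constants that do not depend on $J$.

First, interpolation between $L^1$ and $L^{q'}$, where $q<q'<p_c$, gives
$$\|Y_y\|_{L^q}\le Ce^{-c\operatorname{dist}(y,Q)^2/s}.$$

Second, let $m=\lfloor s/2\rfloor$ and, by translation, $y=0$. We have $\mathbb E[Y_0\mid\mathcal F_m]\le CJ^{-d}W_m$ and
$$Y_0-\mathbb E[Y_0\mid\mathcal F_m]=\sum_{m<k\le s}\sum_x(w_{k-1}\mathsf P)(x)\,(\xi_{k,x}-1)\,\mathsf P^{s-k}(x,Q).$$
Reveal the weights one site at a time, layer by layer. The right-hand side is then a martingale transform of $W_s-W_m$ with multipliers in $[0,1]$. By Burkholder's inequality [5], its $L^q$ norm is at most $C\|W_\infty-W_m\|_{L^q}$, which tends to zero as $\ell\to\infty$. Thus $\|Y_y\|_{L^q}\le CJ^{-d}$ for $\ell\ge\ell_0(J)$.

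A weighted geometric mean of the two bounds gives, for $\ell\ge\ell_0(J)$,
$$\|Y_y\|_{L^q}\le CJ^{-d+\theta/2}e^{-c\operatorname{dist}(y,Q)^2/s}.$$
Let $B(n,\ell)$ be the supremum of $\|w_n(Q)\|_{L^q}$ over cubes of side $\ell$. For $n\ge s$, condition on $\mathcal F_{n-s}$, apply Minkowski's inequality, and tile $\mathbb Z^d$ by cubes of side $J\ell$. This gives
$$B(n,\ell)\le CJ^{-d+\theta/2}B(n-J^2\ell^2,J\ell).$$

Now fix $J$ so large that the prefactor is at most $J^{-d+\theta}$. Iterate $j$ times, where $j\ge0$ is maximal with $\sum_{i=1}^j(J^i\ell)^2\le n$. Then $J^{-2j}\le C\ell^2/(n+\ell^2)$. Since $B$ is bounded by $\|W_\infty\|_{L^q}$, the claim follows for $\ell\ge\ell_0$. A smaller cube is contained in one of side $\ell_0$. $\square$

**COROLLARY 2.3.** *Let $1<q<p_c$ and $0<\theta<1$. For $1\le\tau\le T$,*
$$\sum_{n=0}^T\mathbb E\|w_n\mathsf P^\tau\|_q^q\le C\,(T/\tau)^\theta\,T^{1-\gamma_q}.$$

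**PROOF.** Take $q'\in(q,p_c)$. Tile $\mathbb Z^d$ by cubes of side $\lceil\sqrt\tau\rceil$, and use the Gaussian bound for $\mathsf P^\tau$ together with Lemma 2.2 for $q'$. For $n\le T$, we get
$$\|(w_n\mathsf P^\tau)(x)\|_{L^{q'}}\le C(T/\tau)^{\theta/2}(n+\tau)^{-d/2}.$$
The $L^1$ norm of the same variable is $\mathsf P^{n+\tau}(0,x)$. Interpolation gives
$$\|(w_n\mathsf P^\tau)(x)\|_{L^q}\le C(T/\tau)^{\theta/2}(n+\tau)^{-d/2}e^{-c|x|^2/(n+\tau)}.$$
Summing $q$th powers over $x$ gives at most $C(T/\tau)^\theta(n+\tau)^{-\gamma_q}$. Since $\gamma_q<1$, the sum over $n$ is as stated. $\square$

**2.3. Restarting at doubling times.** We now raise the exponent from $q$ to a neighborhood of $p_c$. The loss is a small power of the ratio $T/\tau$, and not of $T$ itself.

**PROPOSITION 2.4.** *For every $\vartheta\in(0,1)$, there is $\delta>0$ such that, for $|p-p_c|\le\delta$ and $1\le\tau\le T$,*
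$$\sum_{n=0}^T\mathbb E\|w_n\mathsf P^\tau\|_p^p\le C\,M_p(T)\,(T/\tau)^\vartheta\,T^{1-\gamma_p}.$$

**PROOF.** Take $\delta=\vartheta/(2d)$ and $q=p_c-\delta$. Let $\sigma_k$ be the first time $n\ge0$ with $W_n\ge2^k$, so that $\sigma_0=0$.

If $\sigma_k\le n<\sigma_{k+1}$, then both $W_{\sigma_k}$ and $W_n$ are less than $2^{k+1}$. In particular, $\|w_n\mathsf P^\tau\|_\infty\le C2^k\tau^{-d/2}$, and hence
$$\|w_n\mathsf P^\tau\|_p^p\le C(2^k\tau^{-d/2})^{p-q}\|w_n\mathsf P^\tau\|_q^q .$$
On the event $\{\sigma_k\le T,\ W_{\sigma_k}<2^{k+1}\}$, restart at $\sigma_k$ and apply Lemma 2.1(a) and Corollary 2.3 with $\theta=\vartheta/2$. The times $n\in[\sigma_k,\sigma_{k+1})$ with $n\le T$ thus contribute at most
$$C\,2^{kp}\,\mathbb P[\sigma_k\le T]\;\tau^{-d(p-q)/2}(T/\tau)^{\vartheta/2}\,T^{1-\gamma_q}.$$

We have $d(p-q)/2=\gamma_p-\gamma_q\le\vartheta/2$, so the product of the last three factors is at most $(T/\tau)^\vartheta T^{1-\gamma_p}$. Finally, Doob's inequality gives
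$$\sum_k2^{kp}\,\mathbb P[\sigma_k\le T]\le2\,\mathbb E\max_{n\le T}W_n^p\le CM_p(T).\qquad\square$$

**2.4. Switching off a slab.** To remove the smoothing operator $\mathsf P^\tau$, we create it inside the path. We do so by replacing the weights in $\tau$ consecutive layers by their mean.

**PROOF OF THEOREM C.** Let $\vartheta=\theta/4$, and take $\delta$ from Proposition 2.4. Fix $N\ge1$ and write
$$\gamma=\gamma_p,\qquad M=M_p(N),\qquad R=N^{(1-\gamma)_+},\qquad A=\max_{1\le m\le N}m^\gamma K_p(m).$$
We have $A\ge K_p(1)\ge1/(2d)$. It suffices to show that
$$A\le CM^2(RA)^\vartheta,\tag{2.3}$$
because $2/(1-\vartheta)\le2+\theta$ and $\vartheta/(1-\vartheta)\le\theta$.

Let $n$ attain the maximum in the definition of $A$. If $n<8$, then $A\le C$ and (2.3) holds. Assume $n\ge8$, and let $1\le\tau\le n/4$ be an integer. By Proposition 2.4, there is an integer $s\in[n/4,n/2]$ such that
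$$\mathbb E\|w_s\mathsf P^\tau\|_p^p\le CM(n/\tau)^\vartheta n^{-\gamma}.\tag{2.4}$$
Replacing the weights in the layers $s+1,\dots,s+\tau$ by $1$ turns $w_n$ into $\widetilde w=w_s\mathsf P^\tau W_{s+\tau,n}$. By Lemma 2.1(b),
$$\mathbb E\|\widetilde w\|_p^p\le CM^2(n/\tau)^\vartheta n^{-\gamma}.$$

Now restore these weights one at a time, layer by layer. Restoring $\xi_{k,y}$ changes the value at $x$ by
$$(w_{k-1}\mathsf P)(y)\cdot(\xi_{k,y}-1)\cdot(\mathsf P^{s+\tau-k}W_{s+\tau,n})(y,x).$$
The three factors are independent, and the middle one is centered and independent of the previous value. The last factor is a conditional expectation of $W_{k,n}(y,x)$. Hence (2.1) and Jensen's inequality give
$$K_p(n)\le\mathbb E\|\widetilde w\|_p^p+C\sum_{k=s+1}^{s+\tau}K_p(k-1)K_p(n-k).$$
Both $k-1$ and $n-k$ lie in $[n/4,n]$, so the sum is at most $C\tau A^2n^{-2\gamma}$. Multiplying by $n^\gamma$, we arrive at
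$$A\le C_2M^2(n/\tau)^\vartheta+C_2(\tau/n)RA^2.\tag{2.5}$$

Let $C_3=\max\{2C_2,8d\}$. If $n\ge C_3RA$, choose $\tau=\lfloor n/(C_3RA)\rfloor$, which lies in $[1,n/4]$. The last term in (2.5) is then at most $A/2$, and $n/\tau\le2C_3RA$. This gives (2.3).

If $n<C_3RA$, use (2.4) with $\tau=1$. We have $K_p(s+1)=\mathbb E\xi^p\;\mathbb E\|w_s\mathsf P\|_p^p$. Lemma 2.1(b) then gives $A\le CM^2n^\vartheta$, and (2.3) follows again. $\square$

## 3. High peaks at the critical point

Throughout this section, $L$ is large, and
$$T=L^2,\qquad t=\log T,\qquad p=p_c-1/t .$$
By (1.3), $M_p\le Ct$ and $\Gamma_p(T^2)\le Ct^4$.

**3.1. Start at a single site.** Theorem C forces the moments above $p_c$ to grow at a definite rate.

**LEMMA 3.1.** *Let $q>p_c$ be sufficiently close to $p_c$, and let $\alpha=\gamma_q-1$. With a constant independent of $q$, we have $M_q(n)\ge c(\alpha n^\alpha)^{1/2}$ for all $n\ge1$.*

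**PROOF.** Lemma E(a) and Theorem C with $\theta=1$ give
$$M_q(m+1)-M_q(m)\le CM_q(m)^3m^{-1-\alpha}.$$
Therefore $M_q(m)^{-2}-M_q(m+1)^{-2}\le Cm^{-1-\alpha}$. Sum over $m\ge n$, and use that $M_q(m)\to\infty$ by (1.2). $\square$

Define
$$\eta(n,h)\stackrel{\rm def}=\mathbb P\Big[\max_{m\le n}\|w_m\|_\infty>h\Big].$$

**PROPOSITION 3.2.** *With $\Lambda=L^{d+2}$, we have $\eta(N_L/2,\Lambda)\ge\Lambda^{-p_c}t^{-C}$.*

**PROOF.** Let $q=p_c+8(\log t)/t$. Then $\alpha\ge12(\log t)/t$, and Lemma 3.1 gives
$$M_q(T)\ge ct^{11/2}.$$

Let $\sigma$ be the first time at which $\|w_n\|_\infty>L$, and put $Y=W_{\sigma\wedge T}$. Then $\mathbb EY^p\le Ct$, and Lemma 2.1(c) gives $\mathbb EY^2\le CL^{2-p}t^4$. We interpolate with the weight $a=(q-p)/(2-p)$, which is $O((\log t)/t)$:
$$\mathbb EY^q\le(\mathbb EY^p)^{1-a}(\mathbb EY^2)^a\le Ct\,L^{q-p}\le Ct^5 .$$

Restarting at $\sigma$ and using Lemma 2.1(a), we have
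$$M_q(T)\le\mathbb EY^q+\mathbb E[Y^q;\sigma\le T]\,M_q(T).$$
Hence $\mathbb E[Y^q;\sigma\le T]\ge1/2$ for large $L$. By the Hölder inequality,
$$\tfrac12\le(CL^{2-p}t^4)^{q/2}\,\eta(T,L)^{1-q/2}.$$
Since $(2-p)q/(2-q)=p_c+O((\log t)/t)$, it follows that $\eta(T,L)\ge L^{-p_c}t^{-C}$.

On $\{\sigma\le T\}$, we can restart from a site at which $w_\sigma$ exceeds $L$, and the later layers are independent of $\mathcal F_\sigma$. By induction, $\eta(kT,L^k)\ge\eta(T,L)^k$. Take $k=d+2$. $\square$

**3.2. Start in a cube.** One peak can be reached from many starting points. The bound on $\Gamma_p$ shows that this multiplicity costs only a power of $t$.

**PROOF OF THEOREM D.** Write $Q=Q_L$, $N=N_L$, $f_n=1_QW_{0,n}$ and $\eta=\eta(N/2,\Lambda)$. Set
$$R=2(d+2),\qquad c_d=\tfrac14(2R+1)^{-d},\qquad\lambda=c_d\Lambda=HL^d .$$
We estimate from both sides the quantity
$$\Sigma\stackrel{\rm def}=\sum_{N/2<n\le N}\ \sum_x\mathbb E\,(f_n(x)-\lambda)_+ .$$

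By (2.2), $f_n(x)$ has the law of $\xi\cdot(w_{n-1}\mathsf P)(Q-x)$. Let $\varrho$ be the first time at which $\|w_m\|_\infty>\Lambda$, and let $z$ be a site where this occurs. Conditioning on $\mathcal F_\varrho$ and applying Jensen's inequality, we obtain for $n>N/2$
$$\sum_x\mathbb E(f_n(x)-\lambda)_+\ge\mathbb E\Big[\sum_x\big(\Lambda\,\mathsf P^{n-\varrho}(z,Q-x)-\lambda\big)_+;\ \varrho\le N/2\Big].$$

By Chebyshev's inequality, a walk of at most $N$ steps from $z$ ends in $z+[-RL,RL]^d$ with probability at least $1/2$. There are $(2R+1)^dL^d$ translates $Q-x$ that meet this box, and every site lies in $L^d$ translates. The inner sum is therefore at least $\Lambda L^d/2-\lambda(2R+1)^dL^d=\Lambda L^d/4$. Thus
$$\Sigma\ge\tfrac18NL^d\Lambda\eta.\tag{3.1}$$

For the other direction, let $\sigma$ be the first time at which $\|f_n\|_1>\lambda$, that is, $X_{L,n}>H$. Only times $n\ge\sigma$ contribute to $\Sigma$, and $(v-\lambda)_+\le\lambda^{1-p}v^p$. Restarting at $\sigma$ and using Lemma 2.1(a), we get
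$$\Sigma\le\lambda^{1-p}\,\Gamma_p(N)\,\mathbb E[\|f_\sigma\|_1^p;\sigma\le N].$$
Combine this with (3.1) and Proposition 3.2. Since $\Lambda^{p-p_c}$ is bounded below, we find
$$\mathbb E[\|f_\sigma\|_1^p;\sigma\le N]\ge L^{d+2}t^{-C}.\tag{3.2}$$

By parts (b) and (c) of Lemma 2.1,
$$\mathbb E\|f_{\sigma\wedge N}\|_1^2\le L^{2d}+Ct\lambda^{2-p}NL^d\le Ct\lambda^{2-p}L^{d+2}.$$
The last step uses $\lambda\ge L^d$ and $dp\le d+2$. Applying the Hölder inequality to (3.2), we conclude that
$$\mathbb P[\sigma\le N]\ge t^{-C}L^{d+2}\lambda^{-p}\ge t^{-C}L^{d+2}\lambda^{-p_c}=t^{-C}H^{-p_c}.\qquad\square$$

## 4. Beyond the critical point

The proofs in this section do not use Theorems C and D.

**4.1. Dependence on the temperature.** Let $X$ be one of the variables $w_n(x)$ or $X_L$. It is a polynomial in finitely many weights, has nonnegative coefficients, and is affine in each weight. For a space-time site $a$, write
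$$X=B_a+A_a\xi_a,$$
where $A_a,B_a\ge0$ do not depend on $\xi_a$. Put $\omega_a=\varphi'(\beta)-V_a$. Then $\partial_\beta\xi_a=\xi_a\omega_a$ and $\mathbb E[\xi_a\omega_a]=0$. For $\Theta(y)=y^p$, or for $\Theta$ as in Lemma E(b), the exponential moments of $V$ allow us to differentiate under the expectation:
$$\frac{\rm d}{{\rm d}\beta}\mathbb E\,\Theta(X)=\sum_a\mathbb E\big[A_a\,\Theta'(B_a+A_a\xi_a)\,\xi_a\omega_a\big].\tag{4.1}$$

**PROOF OF LEMMA E.** (a) We have $W_{n+1}-W_n=\sum_x(w_n\mathsf P)(x)(\xi_{n+1,x}-1)$. Applying (2.1) to one term at a time gives the first inequality.

For the second, take $\Theta(y)=y^p$ in (4.1). We may subtract $\Theta'(B_a+A_a)$ from $\Theta'(B_a+A_a\xi_a)$ without changing the expectation. The difference has modulus at most $p(A_a|\xi_a-1|)^{p-1}$. Hence
$$\frac{\rm d}{{\rm d}\beta}\mathbb EX^p\le C\sum_a\mathbb EA_a^p .$$
For $X=w_n(x)$ and $a=(k,y)$, we have $A_a=(w_{k-1}\mathsf P)(y)\,W_{k,n}(y,x)$, a product of independent factors. Summing over $x$ and $y$ gives
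$$\frac{\rm d}{{\rm d}\beta}K_p(n)\le C\sum_{k=1}^nK_p(k-1)K_p(n-k).$$
Now sum over $n\le T$.

(b) Let $X=X_L$. Fix a site $a$ and all other weights, and drop the index $a$. Put $\bar x=A+B>0$ and $s=A/\bar x\in[0,1]$. Let $(V',\xi',\omega')$ be an independent copy of $(V,\xi,\omega)$. Integrated over this site alone, the corresponding term of (4.1) equals
$$\tfrac12A\,\mathbb E\Big[\xi\xi'\big(\Theta'(B+A\xi)-\Theta'(B+A\xi')\big)(\omega-\omega')\Big].$$
The integrand is nonnegative.

For a suitable $C$, the event $\{|V|,|V'|\le C,\ |V-V'|\ge1/C\}$ has positive probability. On it, $|\xi-\xi'|\ge c$, and both arguments of $\Theta'$ are comparable to $\bar x$. Between these arguments, $\Theta''\ge cF(\bar x)/\bar x^2$. The term is therefore at least $cs^2F(\bar x)$.

We compare this with the entropy $\operatorname{Ent}_a$ taken in the single variable $\xi$. The ratio $X/\bar x=1+s(\xi-1)$ lies between $1$ and $\xi$. The assumption on $F$ therefore gives
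$$\Big|\frac{F(X)}{F(\bar x)}-1\Big|\le s\,|\xi-1|\,(2+\xi)(1+\xi^{-2}).$$
For every $b>0$, we have
$$\operatorname{Ent}Y\le\mathbb E[Y\log(Y/b)-Y+b]\le\mathbb E(Y-b)^2/b .$$
Taking $b=F(\bar x)$ gives $\operatorname{Ent}_aF(X)\le Cs^2F(\bar x)$. The claim now follows from the subadditivity of entropy on product spaces [4],
$$\operatorname{Ent}F(X)\le\sum_a\mathbb E\operatorname{Ent}_aF(X).\qquad\square$$

**4.2. A finite-size criterion.** Under the hypothesis of Lemma F, there is a time scale on which high peaks are absent with high probability, but carry almost all of the annealed mass.

**PROOF OF LEMMA F.** Write $N=N_L$ and $\rho=\mathbb E[X_L;X_L>v]\le1$. For constants $J,R\ge1$ to be chosen, let $m=\lceil J/\rho\rceil$ and $n=mN$. Tile $\mathbb Z^d$ by cubes $D_z$, $z\in\mathbb Z^d$, of side $\lceil\sqrt n\rceil$. Let $f$ be a probability measure on $D_0$. We first show that $\mathbb E\|fW_{0,n}\|_1^{1/2}$ is small.

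For each $j=0,\dots,m-1$, tile $\mathbb Z^d$ by cubes of side $L$, shifting the grid uniformly at random. The shifts are independent of each other and of the potential, and we include them in $\mathbb P$. Call a tile $Q$ of the $j$th grid *rich* if
$$L^{-d}\|1_QW_{jN,(j+1)N}\|_1>v .$$
Let $D^+$ be the $R\sqrt n$-neighborhood of $D_0$, and let $\mathcal A$ be the event that some rich tile meets $D^+$.

Each tile is rich with probability at most $\rho/v$, and at most $C_Rm^{d/2}$ tiles of each grid meet $D^+$. By the hypothesis,
$$\mathbb P[\mathcal A]\le C_R\,m^{1+d/2}\rho/v\le C_{R,J}\,\rho^{-d/2}/v\le C_{R,J}\,C_0^{-d/2}.$$

A given site $x$ is uniformly placed in its tile. Therefore
$$\mathbb E\big[\|\delta_xW_{jN,(j+1)N}\|_1;\ \text{the tile of }x\text{ in grid }j\text{ is not rich}\big]=\mathbb E[X_L;X_L\le v]=1-\rho .$$
On $\mathcal A^c$, a path that stays in $D^+$ starts each of the $m$ time blocks in a tile that is not rich. The blocks are independent, so we can integrate them out from the last to the first. The paths that leave $D^+$ have total mean weight at most $R^{-2}$, by Doob's inequality. Hence
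$$\mathbb E[\|fW_{0,n}\|_1;\mathcal A^c]\le R^{-2}+(1-\rho)^m\le R^{-2}+e^{-J}.$$
The Cauchy–Schwarz inequality, applied on $\mathcal A$ and on $\mathcal A^c$, now gives
$$\mathbb E\|fW_{0,n}\|_1^{1/2}\le\mathbb P[\mathcal A]^{1/2}+(R^{-2}+e^{-J})^{1/2}.$$
Given $\varepsilon>0$, we make this smaller than $\varepsilon$ by choosing first $R$ and $J$, and then $C_0$.

Jensen's inequality and the Gaussian bound also give $\mathbb E[(fW_{0,n})(D_z)^{1/2}]\le Ce^{-c|z|^2}$. For a suitable $\varepsilon=\varepsilon(d)$, we thus have, uniformly in $f$,
$$\sum_z\mathbb E\big[(fW_{0,n})(D_z)^{1/2}\big]\le\sum_z\min\{\varepsilon,Ce^{-c|z|^2}\}\le\tfrac12 .\tag{4.2}$$

Split $W_{kn}$ according to the cubes $D_z$ visited at the times $n,2n,\dots,kn$, and use the subadditivity of the square root. Applying (4.2) conditionally at each of the $k$ stages gives $\mathbb EW_{kn}^{1/2}\le2^{-k}$. By Jensen's inequality and (1.1),
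$$\Delta(\beta)\ge\frac{\log4}n\ge\frac{c\rho}{L^2}\ge cL^{-2}v^{-2/d}.\qquad\square$$
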